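\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exs}[Thm]{Examples}
\newtheorem{Prb}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}

\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trind}{\operatorname{trind}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\epsi}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Transitive isometry groups without local compactness]
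{The Montgomery--Zippin theorem for isometry groups without local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a finite-dimensional, connected, locally connected, complete separable metric
space with a transitive isometry group is a manifold, and that its isometry group is a Lie group.
Thus in the classical theorem of Montgomery and Zippin local compactness may be replaced by
completeness and separability. Instead of transitivity it suffices to assume that one orbit is
non-meagre. Instead of finite dimension it suffices to assume that all compact subsets are
countable-dimensional, or that some local homology group is nonzero. In particular, no N\"obeling
space of positive dimension has a complete homogeneous metric. The classifications of homogeneous
length spaces and of two-point homogeneous spaces are extended accordingly.
\end{abstract}
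\subjclass[2020]{Primary 22F30, 54H11; Secondary 22D05, 54F45, 57S20.}
\keywords{Isometry group; Polish group; homogeneous metric space; Hilbert's fifth problem; Effros
theorem; N\"obeling space; local homology.}
\maketitle

\section{Introduction}

By a theorem of Gao and Kechris \cite{g-k}, the isometry groups of complete separable metric spaces
are exactly the Polish groups. Niemiec \cite{nie} showed that the underlying topological space can
always be taken to be $\ell_2$, and he ended his paper with a question on the groups which arise
from finite-dimensional spaces. The deepest classical fact about the latter groups comes from the
solution of Hilbert's fifth problem. Call a metric space \textit{homogeneous} if its isometry group
acts transitively. The theorem of Montgomery and Zippin \cite[\S6.3]{m-z} says that a
finite-dimensional, connected, locally connected and \textit{locally compact} homogeneous metric
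space is a manifold whose isometry group is a Lie group.

For topological groups themselves local compactness is known to be superfluous. Gleason and Palais
\cite{g-p} proved in 1957 that a locally arcwise connected group whose compact metrizable subsets
have bounded dimension is a Lie group. Dobrowolski and Toru\'nczyk \cite{d-t} proved that a Polish
group which is an ANR is a Lie group or an $\ell_2$-manifold. Both proofs multiply compact sets by
arcs, an operation which has no counterpart in a homogeneous space: nothing guarantees that a
transitive isometry group contains a single arc. Banakh and Repov\v{s} \cite[Problem~1.1]{b-r} asked
how to recognize manifolds among homogeneous metric spaces. Their criteria assume either local
precompactness, or that maps of cubes into the space can be approximately lifted to the isometry
group. We show that in finite dimensions no assumption of this kind is needed.

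\begin{Thm}\label{thm:MZ}
Let $X$ be a homogeneous, complete, separable metric space which is connected, locally connected and
finite-dimensional. Then $X$ is a manifold and $\Iso(X)$ is a Lie group.
\end{Thm}

So, although the isometry group is a priori only a Polish group, it has to be locally compact.
Theorem~\ref{thm:MZ} is a special case of the following characterization, in whose last condition
dimension does not appear at all.

\begin{Thm}\label{thm:main}
Let $X$ be a connected, locally connected, complete separable metric space such that $\Iso(X)$ has
a non-meagre orbit. Then the conditions below are equivalent.
\begin{enumerate}[\upshape(i)]
\item $X$ is a manifold, and $\Iso(X)$ is a Lie group with finitely many components which acts
   transitively and with compact stabilizers.
\item $X$ is finite-dimensional.
\item Every compact subset of $X$ is countable-dimensional.
\item $H_k(X,X \setminus \{x\}) \neq 0$ for some $x \in X$ and $k \geq 0$.
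\end{enumerate}
\end{Thm}

The natural finite-dimensional analogues of $\ell_2$ are the N\"obeling spaces
$$\nu_n = \{x \in \RRR^{2n+1}\colon\ \text{at most $n$ coordinates of $x$ are rational}\}.$$
They are Polish and topologically homogeneous, and they are the first candidates for a
counterexample to Theorem~\ref{thm:MZ}. Metrically they turn out to be quite unlike $\ell_2$.

\begin{Cor}\label{cor:nob}
If $n \geq 1$ and $d$ is a complete compatible metric on $\nu_n$, then all orbits of $\Iso(\nu_n,d)$
are meagre.
\end{Cor}

Local compactness may also be removed from the classification theorems of Berestovski\u{\i}
\cite{ber} and of Wang \cite{wan} and Tits \cite{tit}. Recall that a metric space is
\textit{two-point homogeneous} if any pair of its points can be sent by an isometry to any other
pair with the same distance.

\begin{Cor}\label{cor:geo}
Let $X$ be a finite-dimensional, connected, complete separable metric space.
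\begin{enumerate}[\upshape(a)]
\item If $X$ is a homogeneous length space, it is isometric to a quotient of a Lie group by a
   compact subgroup, equipped with an invariant sub-Finsler metric.
\item If $X$ is two-point homogeneous and contains a nondegenerate continuum, it is homeomorphic to
   a Euclidean space or to a compact symmetric space of rank one.
\end{enumerate}
\end{Cor}

The core of the paper is the next result, which holds in all dimensions.

\begin{Thm}\label{thm:push}
Let $X$ be as in Theorem~\textup{\ref{thm:main}}, and suppose that $X$ is not locally compact. Let
$K$ be a finite-dimensional compactum, $L \subset K$ a closed set, $f\colon K \to X$ a map and
$x \in X \setminus f(L)$. Then there is a homotopy $H\colon K \times I \to X$ starting at $f$ which
omits the value $x$ on $(L \times I) \cup (K \times \{1\})$.
\end{Thm}

The idea of its proof is as follows. The Effros theorem allows us to carry a compact set through $X$
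by finitely many isometries, in jumps as small as we please. This gives a discontinuous
`homotopy'. Its gaps cannot simply be filled, because small spheres in $X$ need not bound. Instead
we discard it and build a new one, with much smaller jumps, by carrying small pieces of $K$ along
the tracks of the old one. Since $K$ is finite-dimensional, each point changes its track only a
bounded number of times, and so the new homotopy stays close to the old one. By completeness, the
process converges to a genuine homotopy.

This construction occupies Section~2, and Theorem~\ref{thm:push} is deduced from it in Section~3.
Section~4, which makes no use of isometries, relates local homology to dimension. The remaining
results stated above are proved in Section~5. In Section~6 we show that none of the hypotheses can
be dropped, and we list the questions which our method leaves open.

\subsection*{Notation and terminology}
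Metric spaces are nonempty and isometries are surjective. The group $\Iso(X)$ carries the topology
of pointwise convergence; it is Polish when $X$ is complete and separable. We write $B(x,r)$ for an
open ball and put $I = [0,1]$. \textit{Maps} and \textit{homotopies} are continuous, whereas
\textit{functions} need not be. A \textit{compactum} is a compact metric space, and products of
compacta have the maximum metric. Manifolds are finite-dimensional and have no boundary. Dimension
means covering dimension, and a space is \textit{countable-dimensional} if it is a countable union
of finite-dimensional subspaces. Homology is singular, with integer coefficients.

\section{Homotopies made of isometries}

Throughout this section $(X,d)$ is a connected, complete separable metric space, $O$ is a non-meagre
orbit of $\Iso(X)$, and we assume that
\begin{itemize}
\item[(P)] whenever $d(x,y) < \rho$, the points $x$ and $y$ are joined by a path of diameter less
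   than $\rho$.
\end{itemize}
We shall see in Section~3 that (P) is only a normalization of local connectedness. Note that
\begin{equation}\label{eqn:dense}
O \text{ is dense in } X.
\end{equation}
Indeed, $\overline{O}$ contains a ball $B(a,r)$ with $a \in O$, and hence it contains $B(a',r)$ for
every $a' \in O$. The union of these balls is therefore equal to $\overline{O}$, so that
$\overline{O}$ is open and closed. This argument does not use (P).

\begin{Def}
Let $T$ be a compactum and $\theta > 0$. A function $F\colon T \to X$ is
\textit{$\theta$-continuous} if there is $\tau > 0$ such that $d(F(s),F(s')) \leq \theta$ for all
$s, s' \in T$ at distance less than $\tau$.
\end{Def}

A function on $T$ is continuous if and only if it is $\theta$-continuous for every $\theta > 0$. Our
goal here is

\begin{Pro}\label{pro:homotopy}
Let $K$ be a compactum with $\dim K \leq n$, and let $F\colon K \times I \to X$ be a
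$\theta$-continuous function such that $f = F(\cdot,0)$ is continuous. Then there is a homotopy
$H\colon K \times I \to X$ with $H(\cdot,0) = f$ and
$$d(H(p,t),F(p,t)) \leq 20(n+1)\theta \qquad (p \in K,\ t \in I).$$
\end{Pro}

The proof rests on a substitute for paths in the isometry group.

\begin{Def}
Let $A \subset X$ be compact and $\beta > 0$. An \textit{$(A,\beta)$-slide} is a function $I \ni u
\mapsto g_u \in \Iso(X)$ which takes finitely many values, satisfies $g_0 = \id$, and for which
there is $\tau > 0$ such that
$$d(g_u z,g_v z) \leq \beta \qquad (z \in A,\ |u - v| < \tau).$$
\end{Def}

\begin{Lem}\label{lem:slide}
Let $a, b \in O$ and $d(a,b) < \rho$. For every compact $A \subset X$ and every $\beta > 0$ there is
an $(A,\beta)$-slide such that $g_1 a = b$ and $d(g_u a,b) < \rho$ for all $u \in I$.
\end{Lem}
\begin{proof}
Since $A$ is compact, the set $V = \{g \in \Iso(X)\colon\ d(gz,z) \leq \beta \text{ for all } z \in
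A\}$ is a neighbourhood of the identity. By the Effros theorem (\cite{eff}; see also
\cite[Theorem~2.2.2]{b-k}), if a Polish group acts continuously on a Polish space and the orbit of
$a$ is non-meagre, then $g \mapsto ga$ is an open map onto this orbit. Hence there is $r > 0$ with
$$O \cap B(a,r) \subset Va.$$
By (P), some path joins $a$ to $b$ inside $B(b,\rho)$. Taking points along it and perturbing them
with the help of \eqref{eqn:dense}, we find $a = b_0, b_1, \ldots, b_m = b$ in $O \cap B(b,\rho)$,
where $m \geq 1$, such that $d(b_k,b_{k+1}) < r$.

We define isometries $h_k$ with $h_k a = b_k$, starting from $h_0 = \id$. Given $h_k$, the point
$h_k^{-1} b_{k+1}$ lies in $O \cap B(a,r)$, so it equals $v a$ for some $v \in V$. Put $h_{k+1} =
h_k v$. Then $h_{k+1} a = b_{k+1}$, and $d(h_{k+1}z,h_k z) = d(vz,z) \leq \beta$ for $z \in A$. The
formula $g_u = h_{\lfloor mu \rfloor}$ defines the required slide, with $\tau = 1/m$.
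\end{proof}

\begin{Lem}\label{lem:compose}
Let $T$ be a compactum, $E\colon T \to X$ an $\alpha$-continuous function with values in a compact
set $A$, $(g_u)$ an $(A,\beta)$-slide and $u\colon T \to I$ a map. Then the function $s \mapsto
g_{u(s)} E(s)$ is $(\alpha+\beta)$-continuous and takes values in a compact set.
\end{Lem}
\begin{proof}
Its values lie in the finite union $\bigcup_{v \in I} g_v A$. If $s$ and $s'$ are close enough, then
$$d(g_{u(s)}E(s),g_{u(s')}E(s')) \leq d(E(s),E(s')) + d(g_{u(s)}E(s'),g_{u(s')}E(s')) \leq \alpha +
\beta.\qedhere$$
\end{proof}

The next lemma is the main step. Dividing the time interval by means of a partition of unity is
a device borrowed from the proof of Hurewicz's uniformization theorem for fibrations \cite{hur}.

\begin{Lem}\label{lem:improve}
Let $K$, $F$, $f$ and $\theta$ be as in Proposition~\textup{\ref{pro:homotopy}}. For every $\theta'
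> 0$ there is a $\theta'$-continuous function $F'\colon K \times I \to X$ with $F'(\cdot,0) = f$ and
$$d(F'(p,t),F(p,t)) \leq 10(n+1)\theta \qquad (p \in K,\ t \in I).$$
\end{Lem}
\begin{proof}
Let $\tau$ witness the $\theta$-continuity of $F$. Cover $K$ by nonempty open sets $U_1,\ldots,U_m$
of diameter less than $\tau$ so that no point belongs to more than $n+1$ of them. Take points $p_i
\in U_i$ and a partition of unity $\varphi_1,\ldots,\varphi_m$ such that $\varphi_i$ vanishes off
$U_i$. Fix an integer $N > 1/\tau$ and let $J_j = [\frac{j-1}{N},\frac{j}{N}]$ for $1 \leq j \leq
N$. By \eqref{eqn:dense}, we may choose points $a_{i,j} \in O$ $(1 \leq i \leq m,\ 0 \leq j \leq N)$
with $d(a_{i,j},F(p_i,j/N)) < \theta$. Then for $j \geq 1$ we have $d(a_{i,j-1},a_{i,j}) < 3\theta$
and
\begin{equation}\label{eqn:track}
d(F(p,s),a_{i,j-1}) < 2\theta, \quad d(F(p,s),a_{i,j}) < 2\theta \qquad (p \in U_i,\ s \in J_j).
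\end{equation}
For $(p,t) \in K \times I$ put
$$s_i(p,t) = t \sum_{k=1}^{i} \varphi_k(p), \qquad
u_{i,j}(p,t) = N \cdot \operatorname{length}\bigl([s_{i-1}(p,t),s_i(p,t)] \cap J_j\bigr).$$
Thus $0 = s_0 \leq s_1 \leq \ldots \leq s_m = t$, and each $u_{i,j}\colon K \times I \to I$ is a map
which vanishes for $t = 0$.

We construct $F'$ in $mN$ steps, indexed by the pairs $(i,j)$ with $1 \leq i \leq m$ and $1 \leq j
\leq N$, taken in lexicographic order. Let $\beta = \theta'/(mN+1)$. We start with the function
$(p,t) \mapsto f(p)$, which is $\beta$-continuous and has compact range. Suppose that the steps
preceding $(i,j)$ have produced a function $E$ with values in a compact set $A$. By
Lemma~\ref{lem:slide} there is an $(A,\beta)$-slide $(g^{i,j}_u)$ such that
\begin{equation}\label{eqn:slide}
g^{i,j}_1 a_{i,j-1} = a_{i,j} \qquad \text{and} \qquad d(g^{i,j}_u a_{i,j-1},a_{i,j}) < 3\theta
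\quad (u \in I).
\end{equation}
Step $(i,j)$ replaces $E$ by the function
$$(p,t) \mapsto g^{i,j}_{u_{i,j}(p,t)} E(p,t).$$
Let $F'$ be the outcome of the last step. By Lemma~\ref{lem:compose}, the construction can be
carried through and $F'$ is $\theta'$-continuous. Clearly $F'(\cdot,0) = f$.

To estimate the distance from $F$, fix $(p,t)$ and omit it from the notation for $s_i$ and
$u_{i,j}$. Let $z_0 = f(p)$, let $z_i$ be the value at $(p,t)$ after step $(i,N)$, and put
$$e_i = d(z_i,F(p,s_i)).$$
Then $e_0 = 0$ and $e_m = d(F'(p,t),F(p,t))$. If $s_i = s_{i-1}$, then $u_{i,j} = 0$ for all $j$, so
$z_i = z_{i-1}$ and $e_i = e_{i-1}$.

Now let $s_i > s_{i-1}$. This forces $p \in U_i$, and so it happens for at most $n+1$ indices $i$.
Let $k$ and $l$ be the least and the greatest $j$ with $u_{i,j} > 0$. Then $s_{i-1} \in J_k$, $s_i
\in J_l$, and $u_{i,j} = 1$ for $k < j < l$. Put $y_{k-1} = z_{i-1}$ and $y_j =
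g^{i,j}_{u_{i,j}} y_{j-1}$ for $k \leq j \leq l$, so that $y_l = z_i$. Since we apply isometries,
$$d(y_j,a_{i,j}) \leq d(y_{j-1},a_{i,j-1}) + d(g^{i,j}_{u_{i,j}} a_{i,j-1},a_{i,j}).$$
By \eqref{eqn:slide}, the last term vanishes for $k < j < l$ and is less than $3\theta$ for $j \in
\{k,l\}$. Hence $d(z_i,a_{i,l}) \leq d(z_{i-1},a_{i,k-1}) + 6\theta$. Applying \eqref{eqn:track} at
$s_{i-1}$ and at $s_i$, we get $e_i \leq e_{i-1} + 10\theta$. Therefore $e_m \leq 10(n+1)\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{pro:homotopy}}]
Put $F_0 = F$. Repeated use of Lemma~\ref{lem:improve} yields $2^{-k}\theta$-continuous functions
$F_k$ with $F_k(\cdot,0) = f$ such that the uniform distance between $F_k$ and $F_{k+1}$ is at most
$10(n+1)2^{-k}\theta$. As $X$ is complete, they converge to a function $H$ whose uniform distance
from $F_k$ is at most $20(n+1)2^{-k}\theta$. Consequently $H$ is $(40n+41)2^{-k}\theta$-continuous
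for every $k$, that is, continuous. The case $k = 0$ of the preceding estimate is the asserted
inequality.
\end{proof}

\section{Pushing compact sets off a point}

We first dispose of condition (P), by passing to the Mazurkiewicz metric.

\begin{Lem}\label{lem:metric}
Every connected, locally connected, complete metric space $(X,d)$ has a complete compatible metric
$\varrho$ which satisfies \textup{(P)} and for which $\Iso(X,d) \subset \Iso(X,\varrho)$.
\end{Lem}
\begin{proof}
By the Mazurkiewicz--Moore--Menger theorem, all connected open subsets of $X$ are path-connected.
Let $\varrho(x,y)$ be the infimum of the $d$-diameters of paths from $x$ to $y$. This is a metric,
it is preserved by $\Iso(X,d)$, and $d \leq \varrho$. It is compatible because each point has
arbitrarily small path-connected neighbourhoods. A $\varrho$-Cauchy sequence is $d$-Cauchy and hence
convergent. Finally, any two points of a path are joined by a subpath, so the $\varrho$-diameter of
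a path equals its $d$-diameter. This gives (P).
\end{proof}

A slide controls the motion of one point only, so it is not clear how it could move all of $f(K)$
off $x$. The remedy is to slide $x$ off $f(K)$ and then to run the slide backwards, as seen from its
final position.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:push}}]
The assertion is topological, so by Lemma~\ref{lem:metric} we may assume that we are in the setting
of Section~2. The compact set $f(K)$ has empty interior. Otherwise it would contain a ball centred
at a point of $O$; by \eqref{eqn:dense} the images of this ball under isometries would cover $X$,
and $X$ would be locally compact.

Choose $R > 0$ so that $d(x,f(p)) \geq 6R$ for all $p \in L$. Then choose successively
$$y \in (O \cap B(x,R)) \setminus f(K), \qquad \delta = \min\{R,\tfrac12 \dist(y,f(K))\}, \qquad
a \in O \cap B(x,\delta).$$
Let $n = \dim K$ and $\theta = \delta/(20(n+1))$. Since $d(a,y) < 2R$, Lemma~\ref{lem:slide} provides
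an $(f(K),\theta/2)$-slide with $g_1 a = y$ and $d(g_u a,y) < 2R$ for all $u$. Define
$$h_t = g_1^{-1} g_{1-t}, \qquad F(p,t) = h_t f(p).$$
Then $F(\cdot,0) = f$, and $F$ is $\theta$-continuous by Lemma~\ref{lem:compose}. Moreover $d(h_t
a,a) = d(g_{1-t}a,y) < 2R$. Hence for $p \in L$ and $t \in I$,
$$d(F(p,t),x) \geq d(h_t f(p),h_t a) - d(h_t a,a) - d(a,x) > 5R - 2R - R > \delta,$$
while for every $p \in K$,
$$d(F(p,1),x) \geq d(g_1^{-1}f(p),a) - d(a,x) = d(f(p),y) - d(a,x) > \delta.$$
Proposition~\ref{pro:homotopy} gives a homotopy $H$ which starts at $f$ and is everywhere within
$\delta$ of $F$. By the last two inequalities, $H$ is as required.
\end{proof}

\begin{Cor}\label{cor:local}
If $X$ is as in Theorem~\textup{\ref{thm:main}} and is not locally compact, then $H_k(X,X \setminus
\{x\}) = 0$ for all $x \in X$ and $k \geq 0$.
\end{Cor}
\begin{proof}
Each class in this group is the image of a class in $H_k(K,L)$ under a map of pairs $f\colon (K,L)
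\to (X,X \setminus \{x\})$, where $(K,L)$ is a pair of compact polyhedra. By Theorem~\ref{thm:push},
$f$ is homotopic, as a map of pairs, to a map with values in $X \setminus \{x\}$. So $f_* = 0$.
\end{proof}

\section{Spaces with trivial local homology}

In this section $X$ is an arbitrary complete metric space. For a closed set $C \subset X$ we
abbreviate $H_k(X,X \setminus C)$ to $H_k(X|C)$. We shall prove

\begin{Pro}\label{pro:infinite}
If $H_k(X|\{x\}) = 0$ for all $x \in X$ and $k \geq 0$, then $X$ contains a compact set which is not
countable-dimensional.
\end{Pro}

Two classical properties of a countable-dimensional compactum $C$ will be used (see \cite[\S7.1 and
\S6.1]{eng}):
\begin{enumerate}[(D1)]
\item $C$ has a small transfinite dimension $\trind C$. This ordinal does not increase on
   subspaces, and every point of $C$ has arbitrarily small open neighbourhoods whose boundaries are
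   empty or have smaller $\trind$.
\item For every sequence $(A_i,B_i)_{i \geq 1}$ of pairs of disjoint closed subsets of $C$ there are
   disjoint open sets $U_i \supset A_i$ and $V_i \supset B_i$ in $C$ such that $\bigcup_i (U_i \cup
   V_i) = C$.
\end{enumerate}
The following lemma is known; the argument goes back to Daverman and Walsh \cite{d-w}, and the
transfinite version to Banakh, Cauty and Karassev \cite{bck}. We include the short proof.

\begin{Lem}\label{lem:codim}
Under the assumption of Proposition~\textup{\ref{pro:infinite}}, let $C \subset X$ be compact and
countable-dimensional. Then for all open sets $V \subset U \subset X$ the inclusion $(U \setminus
C,V \setminus C) \subset (U,V)$ induces isomorphisms in homology.
\end{Lem}
\begin{proof}
We first show, by induction on $\trind C$, that $H_*(X|C) = 0$. This is trivial for the empty set.
Suppose that $z \in H_k(X|C)$ is nonzero. Singular chains have compact supports. So if the image of
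$z$ vanishes on the intersection of a chain of closed subsets of $C$, it vanishes on a member of
this chain. By Zorn's lemma there is a minimal closed set $D \subset C$ for which the image $z_D \in
H_k(X|D)$ is nonzero. By assumption, $D$ has at least two points. Thus (D1) gives proper closed
subsets $D_1$, $D_2$ of $D$ which cover $D$ and whose intersection is empty or has $\trind$ less
than $\trind C$. In the Mayer--Vietoris sequence
$$H_{k+1}(X|D_1 \cap D_2) \longrightarrow H_k(X|D) \longrightarrow H_k(X|D_1) \oplus H_k(X|D_2)$$
the first group is trivial, and $z_D$ is sent to zero by minimality. Hence $z_D = 0$,
a contradiction.

Now let $U$ be open and $C' = C \setminus U$. Both $H_*(X|C)$ and $H_*(X|C')$ vanish, so the exact
sequence of a triple gives $H_*(X \setminus C',X \setminus C) = 0$. By excision, $H_*(U,U \setminus
C) = 0$. The same holds for $V$, and the five lemma completes the proof.
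\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{pro:infinite}}]
Suppose that all compact subsets of $X$ are countable-dimensional. Put $W_n = \RRR^n \setminus
[-1,1]^n$, so that $W_0 = \varnothing$. We shall construct compact sets $K_0 \subset K_1 \subset
\ldots$, maps $\phi_1,\phi_2,\ldots\colon X \to \RRR$ and singular $n$-chains $z_n$ in $K_n$ such
that, with $\Phi_n = (\phi_1,\ldots,\phi_n)$:
\begin{enumerate}[(K1)]
\item $K_{n+1}$ lies in the open $2^{-n}$-neighbourhood of $K_n$;
\item $\partial z_n$ lies in $\Phi_n^{-1}(W_n)$, and the class of $\Phi_n z_n$ in $H_n(\RRR^n,W_n)$
   is nonzero.
\end{enumerate}
For $K_0$ and $z_0$ take one point. Given $K_n$, $\Phi_n$ and $z_n$, let $U$ be the open
$2^{-n}$-neighbourhood of $K_n$ and $V = U \cap \Phi_n^{-1}(W_n)$. By Lemma~\ref{lem:codim} there
are chains $z'$ in $U \setminus K_n$, $c$ in $V$ and $z_{n+1}$ in $U$ with
$$\partial z_{n+1} = z_n - z' + c.$$
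Here $z' \neq 0$, by (K2). Put $K_{n+1} = K_n \cup \supp z' \cup \supp z_{n+1}$, and choose
$\phi_{n+1}$ equal to $2$ on $K_n$ and to $-2$ on $\supp z'$. The set $W_{n+1}$ is the union of the
open sets
$$P = \RRR^n \times (1,\infty) \qquad \text{and} \qquad Q = (W_n \times \RRR) \cup (\RRR^n \times
(-\infty,-1)).$$
The map $\Phi_{n+1}$ sends $z_n$ into $P$, and it sends $z'$ and $c$ into $Q$. So $\Phi_{n+1}z_{n+1}$
is a relative cycle, and the composite
$$H_{n+1}(\RRR^{n+1},W_{n+1}) \stackrel{\partial}{\longrightarrow} H_n(W_{n+1},Q) \cong H_n(P,P \cap
Q) \cong H_n(\RRR^n,W_n)$$
takes its class to that of $\Phi_n z_n$. This proves (K2) for $n+1$ and ends the construction.

By (K1) and completeness, the closure $C$ of $\bigcup_n K_n$ is compact. Apply (D2) to the nonempty
sets $A_i = C \cap \{\phi_i \leq -1\}$ and $B_i = C \cap \{\phi_i \geq 1\}$. By compactness, the
sets $U_i \cup V_i$ with $i \leq n$ already cover $C$ for some $n$. The map
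$$\psi_i = \dist(\cdot,C \setminus V_i) - \dist(\cdot,C \setminus U_i)$$
is negative on $U_i$ and positive on $V_i$, so $\Psi = (\psi_1,\ldots,\psi_n)$ has no zero on $C$.
At each point of $C \cap \Phi_n^{-1}(W_n)$ there is an index $i$ with $|\phi_i| > 1$, and then
$\psi_i$ has the same sign as $\phi_i$. Hence $\Phi_n$ and $\Psi$ are linearly homotopic as maps
$$(C,C \cap \Phi_n^{-1}(W_n)) \to (\RRR^n,\RRR^n \setminus \{0\}).$$
It follows that $\Phi_n z_n$ is trivial in $H_n(\RRR^n,\RRR^n \setminus \{0\}) \cong
H_n(\RRR^n,W_n)$, contrary to (K2).
\end{proof}

\section{Manifolds and Lie groups}

To finish the proof of Theorem~\ref{thm:main} we need three results from the locally compact theory.
The first is due to van Dantzig and van der Waerden \cite{dvw} (see also \cite{m-s}).

\begin{Thm}\label{thm:DW}
The isometry group of a connected, locally compact metric space is locally compact and acts
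properly. In particular, its orbits are closed and its stabilizers are compact.
\end{Thm}

The second is the theorem of Montgomery and Zippin \cite[\S6.3]{m-z}, in the form given in
\cite[Theorem~2.1]{led}.

\begin{Thm}\label{thm:GMZ}
A homogeneous metric space which is connected, locally connected, locally compact and
finite-dimensional is a manifold, and its isometry group is a Lie group with finitely many
components.
\end{Thm}

The third is the splitting theorem of Iwasawa and Glu\v{s}kov; see \cite[Theorem~C]{h-k}.

\begin{Thm}\label{thm:split}
For every neighbourhood $U$ of the identity in a locally compact group $G$ there are a compact
subgroup $N \subset U$, a connected Lie group $L$ and a continuous open homomorphism $N \times L \to
G$ which is the inclusion on $N$.
\end{Thm}

The fibre bundle appearing in the next proof is the one used by Hofmann and Kramer \cite{h-k}.

\begin{Lem}\label{lem:lc}
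Let $X$ be a connected, locally compact, complete separable homogeneous metric space. If $H_k(X,X
\setminus \{x\}) \neq 0$ for some $x \in X$, then $\dim X \leq k$.
\end{Lem}
\begin{proof}
Fix $\epsi > 0$. By Theorem~\ref{thm:DW} we may apply Theorem~\ref{thm:split} to $G = \Iso(X)$ and
$U = \{g\colon\ d(gx,x) < \epsi\}$. The Polish group $\Gamma = N \times L$ acts on $X$ by isometries,
through an open subgroup of $G$. By the Effros theorem its orbits are open. So it acts transitively,
and by the same theorem $X$ is homeomorphic to $\Gamma/S$, where $S$ is the stabilizer of $x$.

The subgroup $NS$ is closed and contains the factor $N$, so $NS = N \times S'$ for a closed subgroup
$S'$ of $L$. Let $m$ be the dimension of the manifold $L/S'$ and let $\pi\colon X \to L/S'$ be the
natural map. Its fibres are the sets $\ell Nx$ with $\ell \in L$, and they have diameter at most
$\epsi$. Take a neighbourhood $W \cong \RRR^m$ of $\pi(x)$ over which $L \to L/S'$ has a continuous
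section $\sigma$ with $\sigma(\pi(x)) = 1$. Then
$$W \times Nx \ni (w,y) \mapsto \sigma(w)y \in \pi^{-1}(W)$$
is a homeomorphism, with inverse $z \mapsto (\pi(z),\sigma(\pi(z))^{-1}z)$. Excision and the
K\"unneth formula give
$$H_k(X,X \setminus \{x\}) \cong H_{k-m}(Nx,Nx \setminus \{x\}),$$
whence $m \leq k$.

Thus each compact subset of $X$ admits, for every $\epsi > 0$, a map onto a compactum of dimension
at most $k$ with fibres of diameter at most $\epsi$. It therefore has dimension at most $k$. Since
$X$ is $\sigma$-compact, the countable sum theorem yields $\dim X \leq k$.
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{thm:main}} and \textup{\ref{thm:MZ}}]
The implications (i)$\implies$(ii)$\implies$(iii) are trivial, and (iii)$\implies$(iv) is
Proposition~\ref{pro:infinite}. Assume (iv). By Corollary~\ref{cor:local}, $X$ is locally compact.
The non-meagre orbit is dense by \eqref{eqn:dense} and closed by Theorem~\ref{thm:DW}, so $X$ is
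homogeneous. Lemma~\ref{lem:lc} shows that $X$ is finite-dimensional, and (i) follows from
Theorems~\ref{thm:GMZ} and \ref{thm:DW}.

In the situation of Theorem~\ref{thm:MZ} the only orbit is non-meagre by Baire's theorem, so the
implication (ii)$\implies$(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:nob}}]
For $n \geq 1$ the space $\nu_n$ is connected, locally connected and $n$-dimensional. It is not
locally compact, being dense and not open in $\RRR^{2n+1}$. So it satisfies condition (ii) of
Theorem~\ref{thm:main} but not condition (i).
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:geo}}]
(a) Open balls of a length space are connected, so $X$ is a manifold by Theorem~\ref{thm:MZ}. The
assertion is now Berestovski\u{\i}'s description of homogeneous manifolds with a length metric
(\cite{ber}; see also \cite[Theorem~2.2]{led}).

(b) Let $x \in X$ and $\epsi > 0$. A nondegenerate continuum has arbitrarily small nondegenerate
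subcontinua. By homogeneity, one of them, say $C$, may be placed so that $x \in C \subset
B(x,\epsi)$. The map $d(x,\cdot)$ takes on $C$ all values from some interval $[0,r]$ with $r > 0$.
Hence each point of $B(x,r)$ lies in $gC$ for an isometry $g$ fixing $x$. So the component of $x$ in
$B(x,\epsi)$ is a neighbourhood of $x$. As $x$ and $\epsi$ were arbitrary, $X$ is locally connected,
and by Theorem~\ref{thm:MZ} it is a manifold. For connected, locally compact two-point homogeneous
spaces the assertion is the theorem of Wang \cite{wan} and Tits \cite{tit}.
\end{proof}

\begin{Rem}
The components of a locally connected homogeneous metric space are open, closed and homogeneous. So
Theorem~\ref{thm:MZ} shows that $X$ is a manifold even when it is not connected. In particular, if
any group acts by isometries on a finite-dimensional complete separable metric space, then each of
its closed, locally connected orbits is a manifold.
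\end{Rem}

\section{Examples and open problems}

Each hypothesis of Theorems~\ref{thm:MZ} and \ref{thm:main} is needed.

\begin{Exs}
(a) \textit{Dimension.} The space $\ell_2$ and the infinite-dimensional torus satisfy all the other
assumptions of Theorem~\ref{thm:MZ}.

(b) \textit{Local connectedness.} A solenoid with an invariant metric is compact, connected,
one-dimensional and homogeneous.

(c) \textit{Connectedness.} A countably infinite set with the discrete metric is a manifold, but its
isometry group is not locally compact.

(d) \textit{Separability.} There are complete homogeneous $\RRR$-trees in which every point is
a branch point \cite{d-p}. They are geodesic and one-dimensional.

(e) \textit{Completeness.} By transfinite induction one finds a proper $\QQQ$-linear subspace $Y$ of
$\RRR^2$ which meets every uncountable compact set. It is homogeneous in the Euclidean metric, and
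$\dim Y \leq 1$ because its interior is empty. A relatively closed set which separates an open disc
contains an uncountable compact set, so $Y$ meets every open disc in a connected set. Thus $Y$ is
connected and locally connected. Being a dense proper subgroup, it is not locally compact.

(f) \textit{A dense orbit is not enough.} Give the free product $\QQQ * \QQQ$ the left invariant
metric in which the length of a reduced word is the sum of the absolute values of its syllables. The
completion is a separable $\RRR$-tree with branch points, on which this group acts isometrically
with a dense orbit.
\end{Exs}

The space in (e) is not Polish. Isometry groups of incomplete metrics on Polish spaces were studied
in \cite[Section~6]{nie}. Our construction does not cover them, because the homotopy from
Proposition~\ref{pro:homotopy} would take values in the completion.

\begin{Prb}
Does $\nu_1$ admit a homogeneous compatible metric which is not complete?
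\end{Prb}

By Theorem~\ref{thm:main}, a homogeneous complete separable ANR is a manifold as soon as one of its
local homology groups is nonzero. We do not know how to treat the remaining case, which is the
infinite-dimensional part of the problem of Banakh and Repov\v{s}.

\begin{Prb}
Let $X$ be a homogeneous complete separable metric ANR which is not locally compact. Is $X$ locally
homeomorphic to $\ell_2$?
\end{Prb}

\end{document}
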